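# Equidistribution of equidistant submanifolds with infinite Bowen-Margulis or skinning measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkkonen and Paulin proved that the skinning measures of the hypersurfaces equidistant from a locally convex subset of a negatively curved manifold equidistribute to the Bowen-Margulis measure, if both measures are finite and the flow is mixing. We remove the two finiteness assumptions. For groups of divergence type with nonarithmetic length spectrum, we give a necessary and sufficient condition for equidistribution, and we show that finite skinning measures always equidistribute outside a negligible set of times. In locally symmetric spaces whose critical exponent exceeds half the volume entropy, compactly supported skinning measures equidistribute with no exceptional times. This threshold is sharp in real hyperbolic spaces.

## 1. Introduction

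Consider a nonelementary complete connected Riemannian manifold $M=\Gamma\backslash X$, with universal cover $X$, whose sectional curvatures do not exceed $-1$ and whose critical exponent $\delta$ is finite. Let $C$ be a nonempty, proper, properly immersed, closed locally convex subset of $M$. The geodesic flow $g^t$ carries the outer unit normal bundle of $C$ to a submanifold $\Sigma_t$ of $T^1M$, which is endowed with its skinning measure $\sigma_t$. Write $\sigma=\sigma_0$.

Parkkonen and Paulin [PP1, Theo. 1 and 19] proved that $\sigma_t/\|\sigma_t\|$ converges to the normalised Bowen-Margulis measure $m_{\rm BM}/\|m_{\rm BM}\|$, if $m_{\rm BM}$ is finite and mixing and $\sigma$ is finite and nonzero. This extended results of Babillot [Bab], Roblin [Rob] and Oh and Shah [OS1]. It was generalised to Gibbs measures and to trees in [BPP], under the same two finiteness assumptions.

To our knowledge, such convergence results are known without these assumptions only in special families. For infinite $m_{\rm BM}$, renormalised mixing holds for abelian covers of convex-cocompact locally symmetric manifolds (Oh and Pan [OP], see also [AN]) and for some Schottky groups with regularly varying cusps (Vidotto [Vid]). For infinite $\sigma$, divergent geodesics in finite volume locally symmetric spaces are studied in [OS2, PP2].

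We say that the measures $\sigma_t$ *equidistribute* if there are numbers $c(t)>0$ such that $\sigma_t/c(t)\overset{*}{\rightharpoonup}m_{\rm BM}$ as $t\to+\infty$, test functions being continuous with compact support. Fix $o\in X$ and normalise the Patterson density by $\|\mu_o\|=1$. Let $N(t)$ be the number of lifts of $C$ at distance at most $t$ from $o$, and let
$$a(t)=e^{-\delta t}N(t),\qquad A(T)=\int_0^Ta(t)\,dt .$$
A Borel set $E$ of times is *negligible* if $\int_{E\cap[0,T]}a(t)\,dt=\operatorname{o}(A(T))$.

**Theorem 1.** *Assume that $\Gamma$ is of divergence type, that its length spectrum is not contained in a discrete subgroup of $\mathbb R$, and that $\sigma\neq0$.*

*(i) The measures $\sigma_t$ equidistribute if and only if $N(t+1)/N(t)\to e^\delta$. In this case,*
$$\frac{\sigma_t}{N(t)}\;\overset{*}{\rightharpoonup}\;\delta\,m_{\rm BM}.\tag{1}$$

*(ii) The convergence (1) holds as $t\to+\infty$ outside a negligible set if and only if $a(T)=\operatorname{o}(A(T))$. This condition is satisfied whenever $\sigma$ is finite.*

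When $m_{\rm BM}$ is finite, $\Gamma$ is of divergence type, and nonarithmeticity is the usual criterion for mixing [Bab]. In this case we can say exactly how far the finiteness of $\sigma$ may be weakened. Fix a closed ball $B$ of $M$ whose interior meets the projection of the support of $m_{\rm BM}$. Let $S(t)$ be the $\sigma$-measure of the set of vectors whose geodesic meets $B$ during the time interval $[0,t]$. It is finite.

**Theorem 2.** *Assume that $m_{\rm BM}$ is finite and mixing, and that $\sigma\ne0$. Then $S(t)\to\|\sigma\|\in\;]0,+\infty]$. The measures $\sigma_t$ equidistribute if and only if $S(t+1)/S(t)\to1$, and in this case*
$$\frac{\sigma_t}{e^{\delta t}S(t)}\;\overset{*}{\rightharpoonup}\;\frac{m_{\rm BM}}{\|m_{\rm BM}\|}.$$

Theorem 1 of [PP1] is the case where $S$ is bounded. As an application, Corollary 14 determines exactly which totally geodesic submanifolds of geometrically finite real hyperbolic manifolds have equidistributing equidistant hypersurfaces.

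**Theorem 3.** *(i) Let $X$ be a symmetric space with volume entropy $h$, and let $\Gamma$ be of divergence type with $\delta>h/2$. If $\sigma$ is nonzero with compact support, then (1) holds as $t\to+\infty$, with no exceptional set.*

*(ii) For all $n\ge2$ and $0<\delta_-<\delta_+\le\frac{n-1}2$, there is a real hyperbolic $n$-manifold of divergence type, with $\delta\in[\delta_-,\delta_+]$, in which the spheres around some point do not equidistribute.*

Thus the exceptional set in Theorem 1 (ii) cannot be removed, even when $C$ is a point. Assertion (i) shows for instance that large spheres equidistribute to the Liouville measure in every real hyperbolic manifold whose geodesic flow is ergodic for this measure. This covers all recurrent hyperbolic surfaces and, by [Can, CG], all hyperbolic $3$-manifolds with finitely generated fundamental group and full limit set. Proposition 10 gives the corresponding renormalised mixing statement. We do not treat potentials, error terms, groups of convergence type or the endpoint $\delta=h/2$. Unlike [OP, Vid], we do not compute the normalising function explicitly.

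The proofs replace $\sigma_t$ by a measure transverse to the unstable foliation, in the spirit of [Rob, Sch]. The main tool is a rigidity property of these transverse measures (Proposition 8), which rests on Roblin's ergodicity theorem. Theorem 1 (i) is modelled on Orey's ratio limit theorem for Markov chains [Ore]. The weighted notion of negligible set comes from Aaronson's rational weak mixing [Aar].

## 2. Convex subsets and their distance functions

In this section, we fix the notation and introduce a space containing both the equidistant hypersurfaces and the horospheres.

Let $X$ be a complete simply connected Riemannian manifold with curvature at most $-1$, let $\overline X=X\cup\partial_\infty X$, and let $o\in X$. Let $\Gamma$ be a nonelementary discrete group of isometries, possibly with torsion, with limit set $\Lambda\Gamma$ and finite critical exponent $\delta$. Put $T^1M=\Gamma\backslash T^1X$. A vector $v\in T^1X$ defines a geodesic line $t\mapsto v(t)$ with origin $\pi(v)$ and endpoints $v_\pm$. The Busemann cocycle is $\beta_\xi(x,y)=\lim_{z\to\xi}(d(z,x)-d(z,y))$. Balls $B(x,r)$ are closed, and $\Delta_x$ is the Dirac mass at $x$.

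**Convexity.** For a nonempty closed convex subset $D$ of $X$, let $d_D=d(\cdot,D)$ and $\mathcal N_tD=\{d_D\le t\}$. The closest point map $P_D:\overline X-\partial_\infty D\to D$ is continuous. For $\eta$ at infinity, $P_D(\eta)$ is the unique minimum point of $\beta_\eta(\cdot,o)$ on $D$. The outer unit normal bundle is
$$\partial^1_+D=\{w\in T^1X: d_D(w(s))=s\ \text{ for all } s\ge0\}.$$
The map $w\mapsto w_+$ is a homeomorphism from it onto $\partial_\infty X-\partial_\infty D$, whose inverse $w_D$ satisfies $\pi\circ w_D=P_D$ (see [PP1, §2]).

By comparison with the hyperbolic plane, $P_D$ divides by at least $\cosh u$ the length of any path staying at distance at least $u$ from $D$. Hence
$$d(P_Dx,P_Dy)\le 2\,e^{d(x,y)-d_D(x)}\,d(x,y)\qquad(x,y\in X).\tag{2}$$

**Distance functions.** Let $\mathcal L$ be the space of $1$-Lipschitz real functions on $X$, with the topology of locally uniform convergence and the action $\gamma f=f\circ\gamma^{-1}$. It is locally compact and second countable, and $f\mapsto f(o)$ is proper. The Busemann functions $\beta_\xi(\cdot,o)+s$ form a closed subset $\mathcal H$, which we identify with $\partial_\infty X\times\mathbb R$. For $T\geq0$, let
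$$\mathcal F_T=\mathcal H\cup\{d_D-t:\ D\text{ nonempty closed convex},\ t\ge T\}.$$
For $f\in\mathcal F_0$, the set $D_f=\{f\le0\}$ is a horoball or a neighbourhood $\mathcal N_tD$, and $d_{D_f}=\max(f,0)$.

**Lemma 4.** *(i) The sets $\mathcal F_T$ are closed, and their intersection is $\mathcal H$.*

*(ii) Let $f_n\to f$ in $\mathcal F_0$ and $\eta\in\partial_\infty X$. If $\eta\notin\partial_\infty D_f$, then $w_{D_{f_n}}(\eta)$ is defined for large $n$ and tends to $w_{D_f}(\eta)$. Otherwise, those $w_{D_{f_n}}(\eta)$ which are defined leave every compact set.*

**Proof.** (i) Assume that $d_{D_n}-t_n\to f$ with $t_n\ge T$. After extraction, $t_n\to t\in[T,+\infty]$. If $t$ is finite, then $f+t$ is the distance function to its zero set, which is nonempty, closed and convex. Otherwise, we may assume that $p_n=P_{D_n}(o)$ tends to a point at infinity. By (2),
$$0\le d(x,p_n)-d_{D_n}(x)\le d(P_{D_n}x,p_n)\to0$$
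for all $x\in X$, so that $f\in\mathcal H$. The last claim holds since $\min(d_D-t)=-t$.

(ii) The sets $D_{f_n}$ converge to $D_f$, since their distance functions do. In the first case, let $p=P_{D_f}(\eta)$ and $\epsilon>0$. For large $n$, some point of $D_{f_n}$ inside $B(p,\epsilon)$ gives $\beta_\eta(\cdot,o)$ a smaller value than every point of $D_{f_n}\cap\partial B(p,\epsilon)$. By convexity, its minimum on $D_{f_n}$ is attained in $B(p,\epsilon)$, which proves the claim. In the second case, an accumulation point would be an element of $\partial^1_+D_f$ with endpoint $\eta$, and there is none. $\Box$

## 3. Skinning measures and the Burger-Roblin measure

In this section, we translate equidistribution into a convergence of measures on $\mathcal L$, and we characterise the expected limit.

**Measures.** Let $(\mu_x)_{x\in X}$ be a Patterson density of dimension $\delta$, with support $\Lambda\Gamma$ and $\|\mu_o\|=1$. Thus $\gamma_*\mu_x=\mu_{\gamma x}$ and $d\mu_x/d\mu_y(\xi)=e^{-\delta\beta_\xi(x,y)}$. The Bowen-Margulis measure on $T^1X$ and the skinning measure on $\partial^1_+D$ are
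$$d\widetilde m_{\rm BM}(v)=e^{-\delta\beta_{v_-}(\pi v,o)-\delta\beta_{v_+}(\pi v,o)}\,d\mu_o(v_-)\,d\mu_o(v_+)\,dt,\qquad d\widetilde\sigma_D(w)=e^{-\delta\beta_{w_+}(\pi w,o)}\,d\mu_o(w_+).$$
We have $\gamma_*\widetilde\sigma_D=\widetilde\sigma_{\gamma D}$ and $g^t_*\widetilde\sigma_D=e^{-\delta t}\widetilde\sigma_{\mathcal N_tD}$ for $t\geq 0$, by [PP1, Prop. 4].

For $\phi\in C_c(T^1X)$, let $\phi^\Gamma=\sum_{\gamma}\phi\circ\gamma$. Every element of $C_c(T^1M)$, seen as a $\Gamma$-invariant function, has this form. A $\Gamma$-invariant Radon measure $\widetilde\nu$ induces the measure $\nu$ on the quotient defined by $\nu(\phi^\Gamma)=\widetilde\nu(\phi)$.

From now on, $I$ is a $\Gamma$-set and $(C_i)_{i\in I}$ is a family of nonempty proper closed convex subsets of $X$ with $\gamma C_i=C_{\gamma i}$. We assume that each compact set meets $C_i$ for only finitely many $i$. Let $\sigma_t$ be induced by $\widetilde\sigma_t=\sum_i\widetilde\sigma_{\mathcal N_tC_i}$, so that $\sigma_t=e^{\delta t}g^t_*\sigma$, and let $N(t)=\operatorname{Card}\{i:d(o,C_i)\le t\}$. The lifts of $C$ form such a family. We will prove Theorems 1, 2 and 3 (i) for all such families.

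For $\phi\in C_c(T^1X)$ and $f\in\mathcal F_0$, let $\widehat\phi(f)=\widetilde\sigma_{D_f}(\phi)$.

**Lemma 5.** *(i) The function $\widehat\phi$ is continuous with compact support.*

*(ii) For every $R>0$, there are $T>0$ and a nonnegative Lipschitz function $\chi\in C_c(X)$ such that $\widehat{\chi\circ\pi}\ge1$ on $\{f\in\mathcal F_T:|f(o)|\le R\}$.*

*(iii) Every $F\in C_c(\mathcal H)$ is the restriction of some $\widehat\phi$.*

**Proof.** (i) Continuity follows from Lemma 4 (ii) and dominated convergence for $\mu_o$. If $\widehat\phi(f)\ne0$, then $f$ vanishes somewhere on $\pi(\operatorname{Supp}\phi)$, which bounds $|f(o)|$.

(ii) For $f\in\mathcal H$, we have $\widetilde\sigma_{D_f}\neq0$, since $\Lambda\Gamma$ is not a point. By (i) and compactness, some $\chi$ satisfies $\widehat{\chi\circ\pi}\ge2$ on $\{f\in\mathcal H:|f(o)|\le R\}$. We conclude by Lemma 4 (i) and compactness again.

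(iii) The continuous map $q:v\mapsto\beta_{v_-}(\cdot,\pi v)$ is equal to $f$ on $\partial^1_+D_f$, for every $f\in\mathcal H$. Choose $\psi$ with $\widehat\psi\ge1$ on the support of $F$, and take $\phi=\psi\cdot(F/\widehat\psi)\circ q$. $\Box$

We extend each $\widehat\phi$ to an element of $C_c(\mathcal L)$. Consider the $\Gamma$-invariant Radon measures on $\mathcal L$
$$\lambda_t=\sum_{i\in I}\Delta_{d_{C_i}-t},\qquad d\lambda_{\rm BR}(\xi,s)=\delta\,e^{\delta s}\,d\mu_o(\xi)\,ds .$$
The first is carried by $\mathcal F_t$. The second is the Burger-Roblin measure on $\mathcal H$. By the definitions,
$$\lambda_t(\widehat\phi)=\widetilde\sigma_t(\phi),\qquad\lambda_{\rm BR}(\widehat\phi)=\delta\,\widetilde m_{\rm BM}(\phi),\tag{3}$$
where the second equality uses the time coordinate $s=-\beta_{v_-}(\pi v,o)$. Moreover,
$$\lambda_t\{f(o)\le s\}=N(t+s),\qquad\lambda_{\rm BR}\{f(o)\le s\}=e^{\delta s}.\tag{4}$$

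**Proposition 6.** *Let $t_n\to+\infty$ and $c_n>0$. Then $\sigma_{t_n}/c_n\overset{*}{\rightharpoonup}\delta\,m_{\rm BM}$ if and only if $\lambda_{t_n}/c_n\overset{*}{\rightharpoonup}\lambda_{\rm BR}$.*

**Proof.** The second convergence implies the first by (3). If the first holds, the measures $\lambda_{t_n}/c_n$ are bounded on compact sets by Lemma 5 (ii). Any accumulation point is carried by $\mathcal H$ by Lemma 4 (i). It equals $\lambda_{\rm BR}$ by (3) and Lemma 5 (iii). $\Box$

**Rigidity.** Until the end of Section 4, $\Gamma$ is of divergence type with nonarithmetic length spectrum. We use the following result.

**Theorem 7** (Roblin [Rob, Chap. 1 and 2], see also [CK, Theo. 5.1]). *The measure $\mu_o$ gives full mass to the conical limit set, and the action of $\Gamma$ on $(\mathcal H,\lambda_{\rm BR})$ is ergodic.*

In particular, a $\Gamma$-invariant Radon measure that is absolutely continuous with respect to $\lambda_{\rm BR}$ is a multiple of it. The invariant measures carried by the conical limit set are classified in [Rob] when $m_{\rm BM}$ is finite, and by Choi and Kim [CK] in general. Our limit measures are not known in advance to be carried by this set. The next result replaces that assumption by a condition on one marginal.

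**Proposition 8.** *Let $\lambda$ be a $\Gamma$-invariant Radon measure on $\mathcal H$. Assume that its image $\omega$ by $f\mapsto f(o)$ satisfies $\omega(J+1)=e^\delta\omega(J)$ for all Borel sets $J\subset\mathbb R$. Then $\lambda$ is a multiple of $\lambda_{\rm BR}$.*

**Proof.** Project to $\partial_\infty X$ a finite measure equivalent to $\lambda$. The part of this projection which is singular to $\mu_o$ is carried by a $\mu_o$-null Borel set $Z$. We may take $Z$ to be $\Gamma$-invariant. Let $\lambda''$ be the restriction of $\lambda$ to $Z\times\mathbb R$, and let $\lambda'=\lambda-\lambda''$. Both are $\Gamma$-invariant.

The translations $f\mapsto f+s$ commute with $\Gamma$. By Fubini's theorem, the average of the translates of $\lambda'$ over $s\in[0,\epsilon]$ is absolutely continuous with respect to $\lambda_{\rm BR}$, hence is a multiple of it. Letting $\epsilon\to0$, we see that $\lambda'$ is a multiple of $\lambda_{\rm BR}$.

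Therefore $\lambda''$ also satisfies the hypothesis of the proposition. Assume for a contradiction that $\lambda''\ne0$. Then there is $c>0$ such that
$$\lambda''\{|f(o)+\ell|\le1\}\ge c\,e^{-\delta\ell}\qquad(\ell\ge0).\tag{5}$$

Let $\mathcal O_r(x,y)$ be the set of $\xi\in\partial_\infty X$ such that the ray $[x,\xi[$ meets $B(y,r)$. As $\Gamma$ has no fixed point at infinity, compactness gives $\epsilon_0>0$ and a finite set $\Phi\subset\Gamma$, containing $1$, such that each point at infinity is moved by at least $\epsilon_0$ by some element of $\Phi$, for the visual distance from $o$. Since triangles are thin, the complement of $\mathcal O_r(x,o)$ has diameter less than $\epsilon_0$ for all $x$, if $r$ is large enough. Then
$$\partial_\infty X=\bigcup_{\alpha\in\Phi}\alpha^{-1}\mathcal O_r(x,o)\qquad(x\in X).$$
We also take $r$ so large that $\mu_o(\Lambda_r)>0$, where $\Lambda_r$ is the set of points lying in $\mathcal O_r(o,\gamma o)$ for infinitely many $\gamma$. Let $R=1+\max_{\alpha\in\Phi}d(o,\alpha o)$, and define a finite measure on $\partial_\infty X$ by
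$$\rho(Y)=\lambda''\big(Y\times[-R-2r,R+2r]\big).$$

Let $\gamma\in\Gamma$ and $\ell=d(o,\gamma o)$. By (5) and invariance, the set
$$\mathcal O_r(\gamma^{-1}o,o)\times[-\ell-R,-\ell+R]$$
has $\lambda''$-measure at least $c\,e^{-\delta\ell}/\operatorname{Card}\Phi$. An element $f$ of its image by $\gamma$ is centred at some $\xi\in\mathcal O_r(o,\gamma o)$. It satisfies $|f(\gamma o)+\ell|\le R$ and $f(o)-f(\gamma o)=\beta_\xi(o,\gamma o)\in[\ell-2r,\ell]$. Hence $\rho(\mathcal O_r(o,\gamma o))\ge c\,e^{-\delta\ell}/\operatorname{Card}\Phi$. On the other hand, conformality gives $\mu_o(\mathcal O_{6r}(o,\gamma o))\le e^{12\delta r-\delta\ell}$. Thus, for some constant $c'$,
$$\mu_o(\mathcal O_{6r}(o,\gamma o))\le c'\rho(\mathcal O_r(o,\gamma o))\qquad(\gamma\in\Gamma).\tag{6}$$

We conclude by Vitali's argument. Let $U$ be an open set containing $\Lambda_r-Z$. The shadows $\mathcal O_r(o,\gamma o)$ contained in $U$ cover $\Lambda_r-Z$. Go through them by nondecreasing $d(o,\gamma o)$, keeping each one which is disjoint from those already kept. If $\mathcal O_r(o,\gamma'o)$ meets $\mathcal O_r(o,\gamma o)$ and $d(o,\gamma'o)\ge d(o,\gamma o)$, then it is contained in $\mathcal O_{6r}(o,\gamma o)$, by convexity of the distance. So (6) gives $\mu_o(\Lambda_r-Z)\le c'\rho(U)$. Since $\rho$ is carried by $Z$, outer regularity yields $\mu_o(\Lambda_r)=0$, a contradiction. $\Box$

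## 4. Equidistribution for groups of divergence type

In this section, we prove Theorem 1 and a local version of it. We assume that $\sigma\ne0$, and we write $\kappa_t=\lambda_t/N(t)$ for $t\ge t_0=\min_i d(o,C_i)$.

**Lemma 9.** *We have $A(T)\to+\infty$. If $\sigma$ is finite, then $a$ is bounded.*

**Proof.** For $\sigma$-almost every $v$, the endpoint $v_+$ is conical. So there is a nonnegative $\phi\in C_c(T^1X)$ with $\int_0^\infty\phi^\Gamma(g^tv)\,dt=+\infty$ on a set of positive $\sigma$-measure. By (3), $\int_0^\infty e^{-\delta t}\lambda_t(\widehat\phi)\,dt=+\infty$. As $\lambda_t(\widehat\phi)\le\|\widehat\phi\|_\infty N(t+R)$ for some $R$, the first claim follows.

Take $\phi=\chi\circ\pi$ as in Lemma 5 (ii) with $R=1$. For large $t$,
$$N(t)-N(t-1)\le\sigma_t(\phi^\Gamma)\le e^{\delta t}\|\sigma\|\,\|\phi^\Gamma\|_\infty .$$
The second claim follows by summation. $\Box$

**Proof of Theorem 1 (i).** Assume that $N(t+1)/N(t)\to e^\delta$, and let $t_n\to+\infty$. By Helly's theorem and (4), after extraction, the functions $s\mapsto N(t_n+s)/N(t_n)$ converge pointwise to a nondecreasing function $G$, and $\kappa_{t_n}$ converges to a $\Gamma$-invariant measure $\kappa$ on $\mathcal H$ with marginal $dG$. We have $G(0)=1$ and $G(s+1)=e^\delta G(s)$. By Proposition 8, $\kappa=c\,\lambda_{\rm BR}$ for some $c\geq 0$. As $G(-\infty)=0$, we get $G(s)=c\,e^{\delta s}$, so $c=1$. Hence $\kappa_t\overset{*}{\rightharpoonup}\lambda_{\rm BR}$, and (1) follows from Proposition 6.

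Conversely, assume that the $\sigma_t$ equidistribute, and let $n(t)=N(t)-N(t-1)$. By Proposition 6 and (4), we have $n(t+1)/n(t)\to e^\delta$. Summing over $t,t-1,\dots$, we obtain $|N(t+1)-e^\delta N(t)|\le\epsilon N(t)+\operatorname{O}_\epsilon(1)$ for every $\epsilon>0$. Since $N(t)\to+\infty$, the result follows. $\Box$

**Proof of Theorem 1 (ii).** The last claim follows from Lemma 9.

Assume that $a(T)=\operatorname{o}(A(T))$. Since $A(T)-A(T-1)\le e^\delta a(T)$, we have $A(T+s)\sim A(T)$ for every $s$. Let $\mathcal R$ be the Polish space of Radon measures on $\mathcal L$. Let $P_T$ be the law in $\mathcal R$ of $\kappa_t$, when $t\in[t_0,T]$ has distribution $a(t)\,dt/A(T)$. We will show that $P_T$ converges to the Dirac mass at $\lambda_{\rm BR}$.

The barycentre of $P_T$ is $\overline\kappa_T=\frac1{A(T)}\int_{t_0}^Te^{-\delta t}\lambda_t\,dt$. By (4),
$$\overline\kappa_T\{f(o)\le s\}=\frac{e^{\delta s}}{A(T)}\int_{t_0+s}^{T+s}a(t)\,dt\;\longrightarrow\;e^{\delta s}.$$
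Its accumulation points are $\Gamma$-invariant, and they are carried by $\mathcal H$ since $A(T)\to+\infty$. Proposition 8 hence gives $\overline\kappa_T\overset{*}{\rightharpoonup}\lambda_{\rm BR}$.

By Markov's inequality, $(P_T)$ is tight as $T\to+\infty$. Let $P$ be an accumulation point. It is carried by the closed set of $\Gamma$-invariant measures. By Fatou's lemma, its barycentre is at most $\lambda_{\rm BR}$. So for every Borel set $U\subset\mathcal R$, the measure $\int_U\kappa\,dP(\kappa)$ is a multiple of $\lambda_{\rm BR}$, by Theorem 7. Fix $F_0\in C_c(\mathcal L)$ with $\lambda_{\rm BR}(F_0)=1$. Then
$$\int_U\big(\kappa(F)-\kappa(F_0)\,\lambda_{\rm BR}(F)\big)\,dP(\kappa)=0$$
for all $U$ and all $F\in C_c(\mathcal L)$. Using countably many $F$, we get $\kappa=c(\kappa)\lambda_{\rm BR}$ for $P$-almost every $\kappa$, where $c(\kappa)=\kappa(F_0)$.

Now let $F\in C_c(\mathcal L)$ be supported in $\{f(o)\le0\}$, with $0\le F\le1$. We may choose $\lambda_{\rm BR}(F)$ arbitrarily close to $1$. Since $\kappa_t(F)\le1$ for all $t$, we have $c\le1$ almost surely. The same bound allows us to pass to the limit in $\int\kappa(F)\,dP_T=\overline\kappa_T(F)$, which gives $\int c\,dP=1$. Hence $c=1$ almost surely, as wanted.

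Fix a distance on $\mathcal R$. We have proved that the nested sets $E_k=\{t:\operatorname{dist}(\kappa_t,\lambda_{\rm BR})>1/k\}$ are negligible. Choose $T_k\uparrow+\infty$ such that $\int_{E_k\cap[0,T]}a\le A(T)/k$ for $T\ge T_k$. Then $E=\bigcup_k\big(E_k\cap[T_k,+\infty[\,\big)$ is negligible, since $E\cap[0,T]\subset E_k$ for $T<T_{k+1}$. Outside $E$, we have $\kappa_t\overset{*}{\rightharpoonup}\lambda_{\rm BR}$, which gives (1).

Conversely, assume that (1) holds outside a negligible set $E$. By Proposition 6 and (4), we have $a(t+s)/a(t)\to1$ for every $s$, as $t\to+\infty$ outside $E$. Suppose that $a(T_n)\ge\epsilon A(T_n)$ with $\epsilon>0$ and $T_n\to+\infty$. On $[T_n,T_n+1]$ we have $a\ge e^{-\delta}\epsilon A(T_n)$, so this interval carries a fixed proportion of $A(T_n+1)$. It therefore contains some $t_n\notin E$ for large $n$. By Fatou's lemma,
$$\frac{e^\delta}\epsilon\ge\frac{A(T_n)}{a(t_n)}\ge\int_1^{t_n}\frac{a(t_n-s)}{a(t_n)}\,ds\to+\infty,$$
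a contradiction. $\Box$

The case of spheres controls all compact pieces of normal bundles at once. Let $N_o$ and $a_o$ be the functions $N$ and $a$ of the family $(\{\gamma o\})_{\gamma\in\Gamma}$, whose skinning measure is finite.

**Proposition 10.** *Assume that (1) holds for this family along a sequence $t_n\to+\infty$.*

*(i) For every nonempty closed convex subset $D$ of $X$ and all $\phi,\psi\in C_c(T^1X)$,*
$$\frac1{a_o(t_n)}\int\psi\;\phi^\Gamma\circ g^{t_n}\,d\widetilde\sigma_D\to\delta\,\widetilde\sigma_D(\psi)\,m_{\rm BM}(\phi^\Gamma).$$

*(ii) For every family $(C_i)$ such that $\sigma$ has compact support, $\sigma_{t_n}/N_o(t_n)\overset{*}{\rightharpoonup}\delta\,\|\sigma\|\,m_{\rm BM}$.*

*(iii) For all $\phi,\psi\in C_c(T^1M)$, we have $\frac1{a_o(t_n)}\int\psi\;\phi\circ g^{t_n}\,dm_{\rm BM}\to\delta\,m_{\rm BM}(\psi)\,m_{\rm BM}(\phi)$.*

**Proof.** Write $d_x=d(\cdot,x)$. We first show that, on $\overline X\times\mathcal L$,
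$$\Theta_n=\frac1{N_o(t_n)}\sum_{\gamma\in\Gamma}\Delta_{\gamma^{-1}o}\otimes\Delta_{d_{\gamma o}-t_n}\;\overset{*}{\rightharpoonup}\;\mu_o\otimes\lambda_{\rm BR}.\tag{7}$$
The second marginals converge to $\lambda_{\rm BR}$ by Proposition 6. Let $\Theta$ be an accumulation point, and let $u:\overline X\to[0,1]$ be continuous. For $\alpha\in\Gamma$, we have $u(\gamma^{-1}\alpha o)-u(\gamma^{-1}o)\to0$ as $\gamma\to\infty$. Hence the measure $F\mapsto\Theta(u\otimes F)$ is $\Gamma$-invariant. It is at most $\lambda_{\rm BR}$, so it equals $c(u)\lambda_{\rm BR}$ for some number $c(u)$.

To compute $c(u)$, take $F(f)=\theta(f(o))$ with $\theta\in C_c(\mathbb R)$. Replacing $\gamma$ by $\gamma^{-1}$ gives
$$\Theta_n(u\otimes F)=\frac1{N_o(t_n)}\sum_\gamma u(\gamma o)\,\theta(d(o,\gamma o)-t_n).$$
The functions $d_x+s$ form with $\mathcal H$ a closed subset of $\mathcal L$. It is homeomorphic to $\overline X\times\mathbb R$, by taking the centre and the value at $o$. So the right hand side tends to $\mu_o(u)\lambda_{\rm BR}(F)$, by the convergence of the second marginals. Thus $c(u)=\mu_o(u)$, which proves (7).

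(i) The function $b(x)=d_D(x)-d(x,o)$ extends continuously to $\overline X-\partial_\infty D$, with $b(\eta)=\beta_\eta(P_D\eta,o)$ at infinity. Choose $u\in C(\overline X)$ with support disjoint from $\partial_\infty D$, such that $u(w_+)=\psi(w)$ for $w\in\partial^1_+D$. We claim that, with $t=t_n$,
$$\begin{aligned}e^{\delta t}\sum_\gamma\int\psi(w)\,\phi(g^t\gamma w)\,d\widetilde\sigma_D(w)&=\sum_\gamma u(\gamma^{-1}o)\,\widehat\phi(d_{\gamma D}-t)+\operatorname{o}(N_o(t))\\&=\sum_\gamma u(\gamma^{-1}o)\,\widehat\phi\big(d_{\gamma o}-t+b(\gamma^{-1}o)\big)+\operatorname{o}(N_o(t)).\end{aligned}$$
The nonzero terms of all three sums satisfy $d(o,\gamma o)=t+\operatorname{O}(1)$, so there are $\operatorname{O}(N_o(t))$ of them. If $\phi(g^t\gamma w)\ne0$, then $\gamma^{-1}o$ is at bounded distance from $w(t)$, and the ray $w([t,+\infty[)$ is at distance at least $t-d_D(o)$ from $o$. Hence $u(\gamma^{-1}o)-u(w_+)\to0$ uniformly. This gives the first equality, because $e^{\delta t}\int\phi(g^t\gamma w)\,d\widetilde\sigma_D(w)=\widehat\phi(d_{\gamma D}-t)$, and the same expression for $|\phi|$ is bounded.

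For the second equality, note that $(d_{\gamma D}-d_{\gamma o})(y)=b(\gamma^{-1}y)$. This differs from $b(\gamma^{-1}o)$ by $\operatorname{o}(1)$, locally uniformly in $y$, as $\gamma\to\infty$ with $\gamma^{-1}o\in\operatorname{Supp}u$. We conclude by the uniform continuity of $\widehat\phi$.

By (7), the last sum divided by $N_o(t_n)$ tends to
$$\iint u(\eta)\,\widehat\phi(f+b(\eta))\,d\lambda_{\rm BR}(f)\,d\mu_o(\eta)=\lambda_{\rm BR}(\widehat\phi)\int u\,e^{-\delta b}\,d\mu_o=\delta\,m_{\rm BM}(\phi^\Gamma)\,\widetilde\sigma_D(\psi).$$

(ii) Choose $\psi$ with $\psi^\Gamma=1$ on the support of $\sigma$, and sum (i) over the finitely many $C_i$ meeting $\pi(\operatorname{Supp}\psi)$.

(iii) Apply (i) to $D=D_f$ for $f\in\mathcal H$, and integrate against $\lambda_{\rm BR}$, using (3). Dominated convergence applies, since only a compact set of $f$ contributes, and the above bounds on the number and size of the terms are uniform in $f$. $\Box$

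By Theorem 1 (ii), these three conclusions hold as $t\to+\infty$ outside a single set of times, which is negligible for $a_o$.

## 5. Equidistribution of infinite skinning measures

In this section, $m_{\rm BM}$ is finite and mixing, $\overline m=m_{\rm BM}/\|m_{\rm BM}\|$, and $\nu_t=g^t_*\sigma=e^{-\delta t}\sigma_t$. We use [PP1, Theo. 19] for relatively compact subsets of $\partial^1_+D$ whose boundary has measure zero. Approximating by step functions, it gives, for all $\psi\in C_c(T^1X)$ and $\phi\in C_c(T^1M)$,
$$\int\psi\;\phi\circ g^t\,d\widetilde\sigma_D\to\widetilde\sigma_D(\psi)\,\overline m(\phi).\tag{8}$$

**Lemma 11.** *For fixed $\phi$, the convergence (8) is uniform when $D=D_f$ with $f$ in a compact subset of $\mathcal F_0$, and $\psi$ ranges over a set of functions that is compact for the uniform norm and has a common compact support.*

**Proof.** Let $f_n\to f$, $\psi_n\to\psi$ and $t_n\to+\infty$. It suffices to show that the integrals for $(f_n,\psi_n,t_n)$ and $(f,\psi,t_n)$ differ by $\operatorname{o}(1)$. Write both as integrals against $\mu_o$. The distance between two asymptotic geodesic rays is nonincreasing, and $\phi$ is uniformly continuous for the distance $\max_{0\le s\le1}d(v(s),v'(s))$. By Lemma 4 (ii), the difference of the integrands therefore tends to $0$ pointwise. It is bounded, so dominated convergence applies. $\Box$

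Let $S_r(t)$ be the function $S$ associated with the image in $M$ of $B(o,r)$. The next proof is a smoothed form of the first entrance decomposition of renewal theory.

**Proposition 12.** *For all $r>0$, $\epsilon\in\;]0,1[$ and nonnegative $\phi\in C_c(T^1M)$, there is $L>0$ such that, for $t\ge2L$,*
$$\nu_t(\phi)\ge(1-\epsilon)^2\,\overline m(\phi)\,\big(S_r(t-L)-S_r(L)\big).$$

**Proof.** Take $T_0$ and $\chi$ from Lemma 5 (ii) with $R=r+1$. Increasing $\chi$, we may assume that $\chi\ge\log(1/\epsilon)$ on $B(o,r+1)$.

The space of pairs $(i,v)$ with $v\in\partial^1_+C_i$ carries the disjoint sum of the measures $\widetilde\sigma_{C_i}$. The induced measure $\sigma'$ on its quotient by $\Gamma$ projects to $\sigma$. For $s\ge T_0$, let $I_s=\{i:|d(o,C_i)-s|\le r+1\}$, and define the $\Gamma$-invariant functions
$$k_s(i,v)=\sum_{\gamma\,:\,\gamma i\in I_s}\chi(\gamma v(s)),\qquad W_s=\exp\Big(-\int_{T_0}^sk_u\,du\Big).$$
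If $v(\tau)\in\Gamma B(o,r)$ with $T_0\le\tau\le T-1$, then $k_s(i,v)\ge\log(1/\epsilon)$ for $s\in[\tau,\tau+1]$, since $d(v(s),C_i)=s$. In this case $W_T(i,v)\le\epsilon$. Hence
$$\int(1-W_T)\,d\sigma'\ge(1-\epsilon)\big(S_r(T-1)-S_r(T_0)\big).\tag{9}$$
As $1-W_T=\int_{T_0}^Tk_sW_s\,ds$, unfolding gives, for every measurable $G\geq0$ on $T^1M$,
$$\int(1-W_T)\,G\,d\sigma'=\int_{T_0}^T\sum_{i\in I_s}\int\chi(v(s))\,W_s(i,v)\,G(v)\,d\widetilde\sigma_{C_i}(v)\,ds.\tag{10}$$

For fixed $i$ and $u$, the number $k_u(i,v)$ is a Lipschitz function of $v(u)$. The constant is uniform, since the translates of $\operatorname{Supp}\chi$ have bounded overlap. For $u\le s$, the point $v(u)$ is the projection of $v(s)$ to $\mathcal N_uC_i$. So if $v,v'\in\partial^1_+C_i$ and $v(s),v'(s)\in\operatorname{Supp}\chi$, then (2) gives
$$d(v(u),v'(u))=\operatorname{O}\big(e^{u-s}d(v(s),v'(s))\big).$$
Therefore $\log W_s(i,v)$ is a $K$-Lipschitz function of $v(s)\in\operatorname{Supp}\chi$, with $K$ independent of $i$ and $s$. Extending this function to $X$, we see that $\chi(v(s))W_s(i,v)$ is a positive constant times $\psi(g^sv)$, where $\psi$ belongs to the compact set
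$$\Psi=\{(\chi e^\ell)\circ\pi:\ \ell\text{ is $K$-Lipschitz},\ \ell(o)=0\}.$$

For $i\in I_s$, the measure $g^s_*\widetilde\sigma_{C_i}$ is proportional to $\widetilde\sigma_{D_f}$, where $f=d_{C_i}-s$ lies in the compact set $\{f\in\mathcal F_{T_0}:|f(o)|\le r+1\}$. By the choice of $\chi$, the numbers $\widetilde\sigma_{D_f}(\psi)$ have a positive lower bound for such $f$ and $\psi\in\Psi$. Lemma 11 hence gives $L_1$ with the following property. If $t-s\ge L_1$, each inner integral in (10) for $G=\phi\circ g^t$ is at least $(1-\epsilon)\overline m(\phi)$ times its value for $G=1$. With $T=t-L_1$, we obtain
$$\nu_t(\phi)\ge\int(1-W_T)\,\phi\circ g^t\,d\sigma'\ge(1-\epsilon)\,\overline m(\phi)\int(1-W_T)\,d\sigma'.$$
The result follows from (9), with $L=\max(T_0,L_1+1)$. $\Box$

**Proof of Theorem 2.** The statement does not depend on the normalisation of the Patterson density, so we may assume that $B$ is the image of $B(o,r_0)$.

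Let $\epsilon\in\;]0,1[$. By ergodicity, the open set $\bigcup_{u\ge0}g^u\pi^{-1}(\operatorname{int}B)$ has full $\overline m$-measure. Choose $\phi_\epsilon$ compactly supported in it, with $0\le\phi_\epsilon\le1$ and $\overline m(\phi_\epsilon)\ge1-\epsilon$. Its support is covered using a bounded range of $u$. Hence, for large $t$,
$$\nu_t(\phi_\epsilon)\le S(t).\tag{11}$$
By (8), $\liminf\nu_t(\phi_\epsilon)\ge(1-\epsilon)\|\sigma\|$, so that $S(t)\to\|\sigma\|$. If $\sigma$ is finite, the remaining claims are those of [PP1, Theo. 19].

Assume that $\sigma$ is infinite. Then the term $S_r(L)$ in Proposition 12 may be absorbed. For all $r\ge r_0$ and $\phi\ge0$, there is thus $L$ such that, for large $t$,
$$\nu_t(\phi)\ge(1-\epsilon)\,\overline m(\phi)\,S_r(t-L).\tag{12}$$

Suppose that $S(t+1)\sim S(t)$. By (11) and (12), we have $S(t)\le S_r(t)\le(1-\epsilon)^{-2}S(t+L)$ for large $t$. So $S_r\sim S$ for all $r\ge r_0$. The $\nu_t$-mass of the vectors based in the image of $B(o,r)$ is at most $S_r(t)$. Hence the measures $\nu_t/S(t)$ are bounded on compact sets, and their accumulation points have mass at most $1$. These accumulation points are at least $\overline m$ by (12), so they equal $\overline m$.

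Conversely, suppose that $\nu_t/c(t)\overset{*}{\rightharpoonup}\overline m$. Since $\nu_{t+s}(\phi)=\nu_t(\phi\circ g^s)$, we have $c(t+s)\sim c(t)$ for every $s$. Now (11) gives $\liminf S/c\ge1$, and (12) gives $\limsup S/c\le1$. Hence $S(t+1)\sim S(t)$. $\Box$

**Totally geodesic submanifolds.** Let $M$ be a geometrically finite real hyperbolic $n$-manifold, so that $m_{\rm BM}$ is finite and mixing. Let $C$ be a connected, properly immersed, totally geodesic proper submanifold, with lifts $(C_i)_{i\in I}$. For a parabolic fixed point $p\in\partial_\infty C_i$, let
$$k(p,i)=\operatorname{rank}\Gamma_p-\operatorname{rank}(\Gamma_p\cap\Gamma_{C_i}),$$
where subscripts denote stabilisers. The *parabolic corank* $k$ is the maximum of these numbers, or $0$ if there is none. Oh and Shah [OS1, Theo. 1.14] proved that $\sigma$ is finite if and only if $\delta>k$. For hypersurfaces, they announced the order of growth of $N$ in the remaining cases [OS1, Rem. 1.7].

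**Lemma 13.** *For such $p$ and $i$, we have $\operatorname{Card}\{j\in\Gamma_p\,i:d(o,C_j)\le t\}\asymp e^{k(p,i)t}$ as $t\to+\infty$.*

**Proof.** In the upper halfspace model with $p=\infty$, we have $C_i=E\times\,]0,+\infty[$ for an affine subspace $E$ of $\mathbb R^{n-1}$. By Bieberbach's theorem, a free abelian subgroup $G$ of finite index in $\Gamma_p$ acts as a lattice of translations on an affine subspace $V$. Let $G'=G\cap\Gamma_{C_i}$, let $x\in V$, and let $V_0=\vec V\cap\vec E$.

The translation vectors of $G'$ lie in $V_0$, since $G'$ preserves the distance to $E$. They span $V_0$, because by local finiteness the points of $Gx$ at bounded distance from $x+V_0$ form finitely many $G'$-orbits. So $G/G'$ maps with finite kernel onto a lattice in $\vec V/V_0$, which has dimension $k(p,i)$.

For $\alpha\in G$, the number $\sinh d((x,1),\alpha C_i)$ is the Euclidean distance from $\alpha^{-1}x$ to $E$. Up to additive and multiplicative constants, this is the norm of $\alpha$ in $\vec V/V_0$. The claim follows by counting lattice points. $\Box$

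**Corollary 14.** *Assume that $\sigma\ne0$. The measures $\sigma_t$ equidistribute if and only if $\delta\ge k$.*

**Proof.** If $\delta<k$, then Lemma 13 rules out $N(t+1)/N(t)\to e^\delta$, and Theorem 1 (i) applies.

Let $\delta\ge k$. We may assume that $\partial_\infty C_i$ meets $\Lambda\Gamma$, since otherwise $\sigma$ is finite. Let $Y$ be the closed $1$-neighbourhood of the convex hull of $\Lambda\Gamma$. By [PP1, Lem. 11], the origin of every $v\in\operatorname{Supp}\widetilde\sigma_{C_i}$ lies in $Y$. By convexity, so does its positive ray.

Choose an invariant family of disjoint closed horoballs $H_p$ at the parabolic fixed points. Then $Y-\bigcup_p\operatorname{int}H_p$ is compact modulo $\Gamma$, and $Y\cap\partial H_p$ is compact modulo $\Gamma_p$ (see [Bow]). Shrink the horoballs so that none contains a set $C_i\cap Y$. If $C_i\cap Y$ meets $H_p$, it then meets $\partial H_p$, so these indices $i$ form finitely many $\Gamma_p$-orbits. Shrinking again, we may assume that $p\in\partial_\infty C_i$ for all of them.

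Take $r$ large, with $\Gamma B(o,r)\supset Y-\bigcup_p\operatorname{int}H_p$. Consider a vector of $\operatorname{Supp}\sigma$ which first meets the image of $B(o,r)$ at a time $\tau\in\;]t,t+1]$. It has a lift $v\in\partial^1_+C_i$ with $v(\tau)\in B(o,r)$. The segment $v([0,\tau[)$ lies in one of the finitely many $H_p$ meeting $B(o,r)$. By Lemma 13, there are $\operatorname{O}(e^{kt})$ possible indices $i$. Each contributes at most
$$\widetilde\sigma_{C_i}\{v:v(t)\in B(o,r+1)\}\le e^{\delta(r+1-t)}.$$
Thus $S_r(t+1)-S_r(t)$ is bounded. Since $S_r$ is nondecreasing and eventually positive, $S_r(t+1)\sim S_r(t)$, and Theorem 2 applies. $\Box$

## 6. Exceptional times in locally symmetric spaces

In this section, $X$ is a symmetric space with volume entropy $h=2\rho$. The length spectrum of $\Gamma$ is then nonarithmetic [Kim]. The next lemma uses the classical spectral approach to orbit counting. For arbitrary Kleinian groups, closely related spectral representations of $N_o$ appear in [Bou] and [BrM, Theo. 1.14].

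**Lemma 15.** *If $\delta>\rho$, then $N_o(t+1)/N_o(t)\to e^\delta$.*

**Proof.** Let $\varphi_z(r)$ be the radial eigenfunction of the Laplacian with eigenvalue $z^2-\rho^2$ and $\varphi_z(0)=1$. Let $\omega(r)\sim c\,e^{2\rho r}$ be the area of a sphere of radius $r$. We use three standard facts (see [Hel, Chap. IV]).

- The average over spheres of radius $r$ acts on $L^2(M)$ as the function $\varphi_z(r)$ of the Laplacian, whose spectral parameter $z$ lies in $i\mathbb R_+\cup[0,\rho]$.
- If $|\operatorname{Re}z|\le z'$, then $|\varphi_z|\le\varphi_{z'}$.
- As $r\to+\infty$, the function $e^{(\rho-z)r}\varphi_z(r)$ has a positive limit, locally uniformly in $z>0$.

Hence $H_t(z)=\int_0^t\varphi_z(r)\omega(r)\,dr\sim c(z)e^{(\rho+z)t}$ with $c(z)>0$, locally uniformly in $z>0$.

Let $u\in C_c(X)$ be nonnegative, with integral $1$ and support in $B(o,\epsilon)$. Let $\varpi$ be the spectral measure of $\sum_\gamma u\circ\gamma\in L^2(M)$, which is finite and positive. Then
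$$Q(t):=\sum_\gamma\iint_{d(x,\gamma y)\le t}u(x)u(y)\,dx\,dy=\int H_t(z)\,d\varpi(z),$$
and $N_o(t-2\epsilon)\le Q(t)\le N_o(t+2\epsilon)$. So $Q$ has exponential growth rate $\delta>\rho$. The supremum $z_0$ of $\operatorname{Re}z$ on $\operatorname{Supp}\varpi$ is therefore positive.

For $0<z_1<z_0$, the parameters with $\operatorname{Re}z\le z_1$ contribute $\operatorname{O}(e^{(\rho+z_1)t})$ to $Q(t)$. This is of smaller order than the positive contribution of $]z_1,z_0]$. It follows that $\rho+z_0=\delta$, and that for $s>0$ the limit values of $Q(t+s)/Q(t)$ lie in $[e^{(\rho+z_1)s},e^{\delta s}]$. Letting $z_1\to z_0$, we get $Q(t+s)/Q(t)\to e^{\delta s}$. The limit values of $N_o(t+1)/N_o(t)$ hence lie in $[e^{\delta(1-4\epsilon)},e^{\delta(1+4\epsilon)}]$ for every small $\epsilon$. $\Box$

**Proof of Theorem 3 (i).** By Lemma 15 and Theorem 1 (i), Proposition 10 applies to every sequence $t_n\to+\infty$. So the $\sigma_t$ equidistribute, and Theorem 1 (i) gives (1). $\Box$

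We now construct the examples, with $X=\mathbb H^n_{\mathbb R}$. Call a group $W$ *admissible* if it is generated by the reflections in the boundaries of finitely many halfspaces (possibly none), whose closures in $\overline X$ are pairwise disjoint and avoid $o$. Such a group is discrete and convex-cocompact, and it is the free product of the groups generated by these reflections. The closure of the complement of the halfspaces is its Dirichlet domain at $o$. Let $\delta_W$, $N_W$ and $P_W(s)=\sum_{w\in W}e^{-sd(o,wo)}$ be its critical exponent, orbital counting function and Poincaré series.

**Lemma 16.** *Let $W$ be admissible and $\delta_W<b<s<\frac{n-1}2$. For every large enough $T$, one can add to the generators of $W$ a set of $q=\lfloor e^{bT}\rfloor$ reflections, each moving $o$ by $T$, so that the resulting group $W'$ is admissible, $\delta_{W'}\le s$, and $d(o,wo)\ge T$ for all $w\in W'-W$.*

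**Proof.** All constants below are independent of $T$. Fix a halfspace $H$ whose closure avoids $o$ and the closures of the halfspaces defining $W$. In a fixed compact disc in the interior of $\partial_\infty H$, choose points $\xi_1,\dots,\xi_q$ whose mutual angles $\theta_{kl}$, seen from $o$, are at least a constant times $q^{-1/(n-1)}$. Let $\Pi_k$ be the hyperplane orthogonal to $[o,\xi_k[$ at distance $T/2$ from $o$, and let $r_k$ be the reflection in it.

The halfspaces cut off by the $\Pi_k$ have angular radius $\asymp e^{-T/2}=\operatorname{o}(q^{-1/(n-1)})$. For large $T$, they lie in $H$ and have disjoint closures, so $W'$ is admissible. Moreover, $e^{-d(\Pi_k,\Pi_l)}=\operatorname{O}(e^{-T}\theta_{kl}^{-2})$. As $2s<n-1$, the separation of the $\xi_l$ gives $\sum_{l\ne k}\theta_{kl}^{-2s}=\operatorname{O}(q)$.

Let $g\in W-\{1\}$. The sets $g^{\pm1}H$ lie in the halfspaces defining $W$, whose projections to $H$ are bounded. Hence $d(H,gH)\ge d(o,go)-\operatorname{O}(1)$. Similarly, $d(\Pi_k,\partial H)\ge T/2-\operatorname{O}(1)$. Therefore $d(\Pi_k,g\Pi_l)\ge T+d(o,go)-\operatorname{O}(1)$. Since $P_W(s)$ is finite, these estimates give
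$$\zeta:=\max_k\sum_{(g,l)\ne(1,k)}e^{-sd(\Pi_k,g\Pi_l)}=\operatorname{O}(qe^{-sT}),$$
so that $\zeta<1$ for large $T$. The sum $Z=\sum_{g,l}e^{-sd(o,g\Pi_l)}$ is also finite.

Every $w\in W'-W$ has a reduced expression $g_0r_{k_1}g_1\cdots r_{k_j}g_j$, with $j\geq1$, $g_m\in W$ and $(g_m,k_{m+1})\ne(1,k_m)$ for $0<m<j$. The segment $[o,wo]$ crosses the walls $g_0\Pi_{k_1},\ g_0r_{k_1}g_1\Pi_{k_2},\dots$ in this order. Thus
$$d(o,wo)\ge d(o,g_0\Pi_{k_1})+\sum_{0<m<j}d(\Pi_{k_m},g_m\Pi_{k_{m+1}})+d(\Pi_{k_j},g_jo).$$
The first and last terms are at least $T/2$, since the $\Pi_k$ lie in the Dirichlet domain of $W$. Summing over all reduced expressions gives $P_{W'}(s)\le P_W(s)+Z^2/(1-\zeta)<+\infty$. $\Box$

**Proof of Theorem 3 (ii).** Apply Lemma 16 to the trivial group, with $\delta_-<b<s<\delta_+$. Counting reduced words shows that the resulting group $W_1$ has critical exponent at least $\frac1T\log(q-1)$. For large $T$, we hence have $\delta_-<\delta_{W_1}<\delta_+$. Put $s_0=\delta_+$ and $T_0=T$.

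Assume that $W_k$ has been constructed, with $\delta_{W_k}<s_{k-1}$. Being convex-cocompact, it is of divergence type [Sul]. So there is $s_k\in\;]\delta_{W_k},s_{k-1}[$ with $P_{W_k}(s_k)\ge k$. Apply Lemma 16 with $\delta_{W_k}<b<s<s_k$, and with $T_k\ge T_{k-1}+1$ so large that $q\ge k\,N_{W_k}(T_k)$. This defines $W_{k+1}$, with $\delta_{W_{k+1}}<s_k$.

Let $W=\bigcup_kW_k$. We have $N_W(t)=N_{W_k}(t)$ for $t<T_k$. Hence $W$ is discrete, and
$$N_W(T_k)\ge k\,N_W(T_k-1).$$
A weak-star limit of the Patterson densities of the $W_k$ is a $W$-equivariant conformal density of dimension $\lim_k\delta_{W_k}$. The dimension of such a density is at least $\delta_W$ by [Sul], so $\delta_W=\lim_k\delta_{W_k}$. In particular, $\delta_W\in[\delta_-,\delta_+]$ and $\delta_W\le s_k$ for all $k$. Thus $P_W(\delta_W)\ge P_{W_k}(s_k)\ge k$, and $W$ is of divergence type.

Let $\Gamma$ be the orientation preserving subgroup of $W$. It is torsion free, since every nontrivial element of finite order in $W$ is a reflection. It has index $2$, so it is of divergence type with the same exponent, and $N_o(t)\le N_W(t)\le2N_o(t+c)$ for some constant $c$. Hence $N_o(t+1)/N_o(t)$ is unbounded. By Theorem 1 (i), the spheres of $\Gamma\backslash X$ centred at the image of $o$ do not equidistribute. $\Box$
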